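# High Probability Acceleration without Knowing Convexity

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an adaptive stochastic gradient method that is accelerated when the objective is convex and retains AdaGrad's rate when it is not. It runs in a single loop on $\mathbb R^d$ with one stochastic gradient per iteration and no function values. It is not told the smoothness, the noise level $\sigma$, the distance to a solution, or whether the problem is convex. With high probability, every iterate has error $\tilde O(1/T^2+\sigma/\sqrt T)$ on smooth convex problems. On smooth nonconvex problems, the same iterates reach squared gradient norm $\tilde O(1/T+\sigma/\sqrt T)$. The method mixes an accelerated step and a gradient step, with a weight learned by betting. We also prove that the existing accelerated schemes do not have this property. Unconstrained AcceleGrad can keep its gradient norm above $1/\log^2(T+1)$ forever, and Nesterov's method and unconstrained UniXGrad can fail to converge. Finally, our deterministic convex bound grows with the sixth power of the distance to the solution, and we show that this exponent is optimal in a broad class of methods.

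## 1 Introduction

We study the problem

$$\min_{x\in\mathbb R^d} f(x) \tag{P}$$

when $f$ is accessible only through stochastic gradients.

Adaptive methods for (P) come in two families. AdaGrad finds stationary points of smooth nonconvex functions at the rate of tuned SGD, without knowing the smoothness or the noise, but it is not accelerated on convex functions. AcceleGrad and UniXGrad are accelerated and equally adaptive, but their analysis requires convexity. A user must therefore choose between them according to a property of $f$ that is hard to test.

Kavis, Levy and Cevher (2022) placed AdaGrad and AcceleGrad in one accelerated gradient (AGD) template. They proved high probability nonconvex bounds for the instances whose two step-sizes have the same time scale. Acceleration needs different time scales, and they left this case open. Ghadimi and Lan (2016) had asked whether one aggressive step-size policy can serve convex and nonconvex problems alike. Wang and Yurtsever (2026) again list as open the problem of obtaining the optimal nonconvex rate while preserving acceleration.

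Running one method from each family does not settle the question. It produces two sequences, each with one guarantee. We ask for a single sequence that has both. Our contributions are the following.

1. We propose AdaGate (Algorithm 1). For every choice of its two scale parameters, with high probability:
   - (a) it attains $\tilde O(1/T+\sigma/\sqrt T)$ in squared gradient norm on smooth nonconvex problems (Theorem 4.1);
   - (b) it attains $\tilde O(1/T^2+\sigma/\sqrt T)$ at every iterate on smooth convex problems, and $\tilde O(1/\sqrt T)$ on nonsmooth convex problems (Theorem 4.2).

   Neither result assumes a bounded domain or bounded gradients.
2. We show that the two open accelerated schemes, unconstrained AcceleGrad and the method of Wang and Yurtsever, have no polynomial nonconvex rate (Theorem 5.1).
3. We prove a speed limit for deterministic methods with a nonconvex guarantee. It excludes Nesterov's method and unconstrained UniXGrad. It also shows that the distance dependence of our deterministic term is optimal among methods that do not retreat on linear functions (Theorem 5.2).

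Section 2 reviews earlier work and Section 3 fixes the setting. Section 4 analyzes the algorithm, and Section 5 contains the lower bounds. The remaining proofs are in the appendix.

## 2 Related Work

**Adaptive methods for nonconvex optimization.** After Kavis et al. (2022), the bounded gradient assumption was removed in expectation by Faw et al. (2022), and with high probability by Attia and Koren (2023) and Liu et al. (2023). Yu, Hong and Lin (2025) analyze an adaptive AGD template on both convex and nonconvex problems. Their convex rate is the unaccelerated $\tilde O(1/T+\sigma/\sqrt T)$.

**Universality and acceleration.** The optimal stochastic convex rate is due to Lan (2012). Accelerated adaptive methods were developed by Levy et al. (2018), Kavis et al. (2019), Cutkosky (2019a), Joulani et al. (2020), Ene et al. (2021) and Wang and Yurtsever (2026). U-DoG (Kreisler et al., 2024) has nearly optimal dependence on an unknown distance. On $\mathbb R^d$ it needs an upper bound on the noise, which enters a $1/T$ term. The accelerated methods in these papers are analyzed only under convexity. Our accelerated step is the optimistic averaging of Cutkosky (2019a) and Joulani et al. (2020), with a cap on its speed.

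**One method for both classes.** With exact gradients, Ghadimi and Lan (2016) obtain both guarantees given the smoothness constant and a boundedness condition. Li and Lin (2015) and Ghadimi, Lan and Zhang (2019) take an accelerated step and a gradient step and keep the one with the smaller function value. This is the closest precedent for our design. We replace their exact comparison by a rule that uses only noisy gradients.

**Online learning.** That rule draws on coin betting (Orabona and Pál, 2016), asymmetric aggregation of two experts (Sani et al., 2014), and clipping at the running maximum (Cutkosky, 2019b). Charging a step by its inner product with the next gradient is the viewpoint of Cutkosky, Mehta and Orabona (2023).

## 3 Setup and preliminaries

The norm is Euclidean. We assume that $f$ is bounded below and write $\Delta_t=f(x_t)-\inf f$. We call $f$ $(L,\nu)$-smooth, with $L>0$ and $\nu\ge0$, if

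$$\|\nabla f(x)-\nabla f(y)\|\le L\|x-y\|+\nu\qquad\text{for all }x,y. \tag{1}$$

It is $L$-smooth if $\nu=0$. For convex $f$, the symbol $\nabla f$ may denote any subgradient, so (1) also covers Lipschitz objectives.

**Assumptions on oracle model.** At $x_t$ we observe $g_t=\bar g_t+\xi_t$, where $\bar g_t=\nabla f(x_t)$. Let $\mathbb E_t$ denote expectation given everything before this observation. We assume

$$\mathbb E_t\,\xi_t=0,\qquad \|\xi_t\|\le\sigma\quad\text{almost surely}. \tag{2}$$

**Remark 1.** Sub-Gaussian noise reduces to (2), as in Attia and Koren (2023). Suppose that $\mathbb E_t\exp(\|\xi_t\|^2/s^2)\le e$, and fix $T$. Put $\pi=\delta/(T+1)$, $\sigma=s\sqrt{1+2\log(1/\pi)}$ and $\xi_t^\circ=\xi_t\mathbf 1\{\|\xi_t\|\le\sigma\}$. Truncation occurs with probability at most $\pi^2$, so $\|\mathbb E_t\xi^\circ_t\|\le s\pi$. Use $\xi_t^\circ$ with probability $1-\pi$, and $-(1-\pi)\mathbb E_t\xi_t^\circ/\pi$ otherwise. This noise satisfies (2) and agrees with the original up to time $T+1$, except with probability $2\delta$.

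## 4 Proposed analysis and AdaGate

Let $A_t=t(t+1)/2$, $\alpha_t=2/(t+1)$ and $\Lambda_t=200\log(et/\delta)$.

> **Algorithm 1: AdaGate**
>
> **Input:** $x_1\in\mathbb R^d$, arbitrary $D,G_0>0$, confidence level $\delta\in(0,1)$.
>
> Set $g_0=d_1=0$, $\theta_1=W_0=0$, $z_1=x_1$, $V_0=G_0^2$ and $N_0=J_0=M_0=G_0$.
>
> For $t=1,2,\dots$, observe $g_t$ and compute the following.
>
> *Accelerated candidate.*
> $$V_t=V_{t-1}+t^2\|g_t-g_{t-1}\|^2,\qquad m_t=\sum_{k\le t}kg_k+(t+1)g_t,$$
> $$N_t=\max\{N_{t-1},\sqrt{V_t},\|m_t\|/\sqrt t\},\qquad z_{t+1}=x_1-Dm_t/N_t,$$
> $$u_{t+1}=(1-\alpha_{t+1})x_t+\alpha_{t+1}z_{t+1}.$$
>
> *Gradient candidate.*
> $$J_t=\max\{J_{t-1},\sqrt t\,\|g_t-g_{t-1}\|\},\qquad \eta_t=\frac{D}{J_t+\sqrt t\,\|g_{t-1}\|},$$
> $$d_{t+1}=(x_t-\eta_tg_t)-u_{t+1}.$$
>
> *Gate.*
> $$M_t=\max\{M_{t-1},\|g_t\|\},\qquad \hat g_t=g_t\min\{1,2M_{t-1}/\|g_t\|\},$$
> $$W_t=W_{t-1}-A_t\theta_t\langle\hat g_t,d_t\rangle+\frac{G_0D}{t^2},\qquad \theta_{t+1}=\min\Big\{1,\frac{W_t}{A_{t+1}\Lambda_{t+1}DM_t}\Big\}.$$
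>
> *Update.* $\;x_{t+1}=u_{t+1}+\theta_{t+1}d_{t+1}$.

The weight $\theta_t=0$ gives the accelerated step and $\theta_t=1$ gives the gradient step. The wealth $W_t$ records how much the gradient steps have gained so far. The method stores a constant number of vectors.

In the analysis we translate so that $x_1=0$. For a horizon $T$, we write $X\lesssim Y$ if $X\le C\iota^CY$ for a universal constant $C$, where

$$\iota=\log\frac{eT}{\delta}+\log\Big(1+\frac{\|\bar g_1\|+LD+\nu+\sigma}{G_0}\Big).$$

### 4.1 Technical Lemmas

The first lemma shows that the iterates move slowly, whatever the gradients are.

**Lemma 4.1.** For all $t\ge1$ we have $W_t\ge G_0D/t^2$, $\theta_t\in[0,1]$, and

$$\|z_{t+1}\|\le D\sqrt t,\qquad \|x_{t+1}\|\le 2D\sqrt t,\qquad \|\eta_tg_t\|\le D/\sqrt t.$$

For $t\ge2$ we have $\|x_t-x_{t-1}\|\le 6D/\sqrt t$ and $\|d_t\|\le 8D/\sqrt t$.

In particular, $\|g_t\|\le\|\bar g_1\|+2LD\sqrt t+\nu+\sigma$. Hence the logarithms of $M_t/G_0$, $J_t/G_0$ and $N_t/G_0$ are $\lesssim1$ for $t\le T+1$.

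The next lemma collects variants of standard concentration bounds; see Howard et al. (2021) and Ivgi et al. (2023).

**Lemma 4.2.** Let $X_k$ be martingale differences and let $b_k\ge0$ be predictable and nondecreasing. Each of the following holds for all $t$ simultaneously.

(a) If $|X_k|\le b_k/(\Lambda_k\sqrt k)$, then $|\sum_{k\le t}X_k|\le b_t/64$ with probability at least $1-2\delta$.

(b) If $Y_k\in[0,1]$ is adapted, then $\sum_{k\le t}\mathbb E_kY_k\le2\sum_{k\le t}Y_k+2\log(1/\delta)$ with probability at least $1-\delta$.

(c) If $|X_k|\le b_k$, $b_1>0$ and $Y_k$ is predictable, then with probability at least $1-\delta$,

$$\sum_{k\le t}X_k\le C\log\Big(\frac{e\,t\,b_t}{b_1\delta}\Big)\Big(b_t+\sqrt{\textstyle\sum_{k\le t}(X_k-Y_k)^2}\Big).$$

Finally, we need an inexact form of cocoercivity.

**Lemma 4.3.** If $f$ is convex and $(L,\nu)$-smooth, then

$$f(x)\ge f(y)+\langle\nabla f(y),x-y\rangle+\frac{(\|\nabla f(x)-\nabla f(y)\|-\nu)_+^2}{2L}.$$

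### 4.2 Overview of proposed analysis

Both analyses see the step through the same linear quantity, $\langle\bar g_t,x_t-x_{t-1}\rangle$. This is what allows the two candidates to be mixed.

Suppose first that $f$ is $L$-smooth. By Lemma 4.1, for $t\ge2$,

$$\Delta_t-\Delta_{t-1}\le\langle\bar g_t,x_t-x_{t-1}\rangle+18LD^2/t .$$

Substitute $x_t-x_{t-1}=-\eta_{t-1}g_{t-1}-(1-\theta_t)d_t$ and use $\|\bar g_t-\bar g_{t-1}\|\le6LD/\sqrt t$. This gives

$$\Delta_t-\Delta_{t-1}\le-\eta_{t-1}\langle\bar g_{t-1},g_{t-1}\rangle-(1-\theta_t)\langle\bar g_t,d_t\rangle+30LD^2/t. \tag{3}$$

Now suppose that $f$ is convex and $(L,\nu)$-smooth, with a minimizer $x^*$. Set $\bar g_0=0$ and

$$e_t=(\|\bar g_t-\bar g_{t-1}\|-\nu)_+,\qquad \mathcal E_t=\sum_{k\le t}k^2e_k^2,\qquad v_t=A_t\theta_td_t .$$

For $t\ge2$, Lemma 4.3 gives $\Delta_t-\Delta_{t-1}\le\langle\bar g_t,x_t-x_{t-1}\rangle-e_t^2/(2L)$. Multiply this by $A_{t-1}\ge t^2/4$ and add $t\Delta_t\le t\langle\bar g_t,x_t-x^*\rangle$. For $t=1$, apply Lemma 4.3 to $x^*$ and $x_1$. Since $A_tx_t-A_{t-1}x_{t-1}=tz_t+v_t$, summation yields

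$$A_t\Delta_t+\frac{\mathcal E_t}{8L}\le\sum_{k\le t}k\langle\bar g_k,z_k-x^*\rangle+\sum_{k\le t}\langle\bar g_k,v_k\rangle. \tag{4}$$

The proof then has three parts.

1. In (3), the gate has polylogarithmic regret against the choice $\theta\equiv1$.
2. In (4), the gate must be far more accurate against $\theta\equiv0$. Betting provides this, because the gate can only lose wealth that it has already won.
3. Noise and sudden changes of the gradient cost an amount proportional to the size of the bets. Under convexity, (4) bounds the wealth, which in turn bounds the bets.

### 4.3 High probability convergence for nonconvex objectives

Let $\Gamma_t=\max_{k\le t}\|\bar g_k\|$, and let $\tilde\eta_t=D/(J_{t-1}+\sqrt t\,\|g_{t-1}\|)$, which is predictable. Two propositions control the two terms of (3).

**Proposition 4.1.** With probability at least $1-2\delta$, for all $T$ and all $n\le T+1$,

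$$-\sum_{t=2}^n(1-\theta_t)\langle\bar g_t,d_t\rangle\lesssim D(G_0+\sigma+\Gamma_{T+1}).$$

**Proposition 4.2.** There are vectors $w_t$ such that, with probability at least $1-3\delta$, for all $T$ and all $n\le T$,

$$\sum_{t\le T}\|\bar g_t-w_t\|\lesssim\Gamma_T+\sigma,\qquad\sum_{t\le n}\big(\tilde\eta_t\|w_t\|^2-\eta_t\langle\bar g_t,g_t\rangle\big)\lesssim D(\Gamma_T+\sigma).$$

**Theorem 4.1.** Let $f$ be $L$-smooth, assume (2), and put $H=\Delta_1/D+LD+G_0+\sigma$. With probability at least $1-5\delta$, Algorithm 1 satisfies, for all $T$,

$$\Big(\frac1T\sum_{t\le T}\|\bar g_t\|\Big)^2\lesssim\frac{H^2}{T}+\frac{H\sigma}{\sqrt T},\qquad\qquad\frac1T\sum_{t\le T}\|\bar g_t\|^2\lesssim\frac{H^2}{\sqrt T}.$$

*Proof.* Sum (3) and apply both propositions. For every $n\le T$,

$$\Delta_{n+1}+\sum_{t\le n}\tilde\eta_t\|w_t\|^2\lesssim D(H+\Gamma_{T+1}).$$

Since $\|\bar g_t\|^2\le2L\Delta_t$, we get $\Gamma_{T+1}^2\lesssim LD(H+\Gamma_{T+1})$, and so $\Gamma_{T+1}\lesssim H$. Therefore

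$$\sum_{t\le T}\tilde\eta_t\|w_t\|^2\lesssim DH,\qquad\sum_{t\le T}\|\bar g_t-w_t\|\lesssim H. \tag{5}$$

By Lemma 4.1, $J_T\le G_0+\|g_1\|+6LD+2\sigma\sqrt T\lesssim H+\sigma\sqrt T$. With $P=\sum_{t\le T}\|\bar g_t\|$, it follows that

$$\sum_{t\le T}D/\tilde\eta_t\lesssim HT+\sigma T^{3/2}+\sqrt T\,P .$$

Cauchy–Schwarz and (5) give $P^2\lesssim H^2T+H\sigma T^{3/2}+H\sqrt T\,P$. Solving for $P$ proves the first bound. The second follows from (5) and $D/\tilde\eta_t\lesssim H\sqrt T$. ∎

If $D$ is of order $\sqrt{\Delta_1/L}$ and $G_0+\sigma=O(\sqrt{L\Delta_1})$, the first bound reads $L\Delta_1/T+\sigma\sqrt{L\Delta_1/T}$ up to logarithms. This is the rate of tuned SGD, which is optimal under bounded variance (Arjevani et al., 2023).

### 4.4 High probability acceleration for convex objectives

Let $R=\|x_1-x^*\|$ and $\kappa=1+R/D$. Define $S_t=\sum_{k\le t}kg_k$ and $\zeta_t=t(g_t-g_{t-1})$, together with the running maxima

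$$\hat S_t=\max_{k\le t}\|S_k\|,\qquad\omega_t=\max_{k\le t}\|\zeta_k\|,\qquad\rho_t=\max_{k\le t}\|z_k\|,\qquad r_t=\max_{k\le t}\frac{\|v_k\|}{k}.$$

Put $\mu_t=\rho_t+r_t$. The definitions and Lemma 4.1 give

$$\|m_t\|\le5\hat S_t,\qquad\omega_t\le\min\{N_t,2tM_t\},\qquad N_t\le3t^{3/2}M_t,\qquad\mu_t\le9D\sqrt t, \tag{6}$$

$$\|v_t\|\le\frac{8W_{t-1}}{\Lambda_tM_{t-1}\sqrt t}. \tag{7}$$

The next two propositions control the two sums in (4).

**Proposition 4.3.** With probability at least $1-\delta$, for all $T$ and all $t\le T$,

$$\sum_{k\le t}k\langle\bar g_k,z_k-x^*\rangle+\frac{D\|S_t\|^2}{2N_t}\lesssim\kappa D(\hat S_t+N_t+\sigma t)+\rho_t(\omega_t+\sigma t).$$

**Proposition 4.4.** With probability at least $1-3\delta$, for all $T$ and all $t\le T$,

$$\sum_{k\le t}\langle\bar g_k,v_k\rangle+W_t-\frac12\max_{k\le t}W_k\lesssim G_0D+r_t(\omega_t+\sigma t).$$

**Theorem 4.2.** Let $f$ be convex and $(L,\nu)$-smooth with a minimizer $x^*$, and assume (2). With probability at least $1-4\delta$, Algorithm 1 satisfies, for all $T$,

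$$f(x_T)-f(x^*)\lesssim\frac{\kappa^6LD^2+\kappa^2G_0D}{T^2}+\frac{\kappa^2(\nu+\sigma)D}{\sqrt T}+LD^2\min\Big\{\frac{\kappa^2\sigma^2}{G_0^2},\frac1T\Big\}.$$

The last term vanishes without noise and is of lower order for fixed $\sigma>0$. It is always at most $\kappa LD^2\sigma/(G_0\sqrt T)$, so the whole bound is $\tilde O(1/T^2+(\nu+\sigma)/\sqrt T)$.

*Proof.* Insert both propositions into (4). For $t\le T$,

$$A_t\Delta_t+\frac{\mathcal E_t}{8L}+W_t+\frac{D\|S_t\|^2}{2N_t}\le\frac12\max_{k\le t}W_k+U_t,$$

where $U_t=C\iota^C\big[\kappa D(\hat S_t+N_t+\sigma t)+\mu_t(\omega_t+\sigma t)\big]$.

The terms on the left are nonnegative and $U_t$ is nondecreasing, so $\max_{k\le t}W_k\le2U_t$. Each term on the left is then at most $2U_t$ at all times $k\le t$. As $N_k\le N_t$, this also gives $D\hat S_t^2/N_t\le4U_t$. We absorb the term $\kappa D\hat S_t$ by Young's inequality and obtain

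$$A_t\Delta_t+\frac{\mathcal E_t}{L}+W_t+\frac{D\hat S_t^2}{N_t}\lesssim\kappa^2DN_t+\kappa D\sigma t+\mu_t(\omega_t+\sigma t). \tag{8}$$

*Step 1: the bets and the sequence $z_t$ stay small.* Put $Q=\kappa^2D+\kappa D\sigma T/G_0$, and let $t<T$. By (6), (7), (8) and $M_t\ge G_0$,

$$\frac{\|v_{t+1}\|}{t+1}\lesssim\frac{W_t}{M_tt^{3/2}}\lesssim\kappa^2D+\frac{\kappa D\sigma}{G_0}\le Q .$$

By (6), (8) and $N_t\ge G_0$,

$$\|z_{t+1}\|^2\le\frac{25D^2\hat S_t^2}{N_t^2}\lesssim\kappa^2D^2+\frac{\kappa D^2\sigma T}{G_0}+D\mu_T\Big(1+\frac{\sigma T}{G_0}\Big)\lesssim Q^2+Q\mu_T .$$

Thus $\mu_T^2\lesssim Q^2+Q\mu_T$, so $\mu_T\lesssim Q$. Together with $\mu_T\le9D\sqrt T$, this gives

$$\mu_T^2\lesssim\kappa^4D^2+D^2\min\{\kappa^2\sigma^2T^2/G_0^2,\;T\}. \tag{9}$$

*Step 2: the speed cap costs little.* Since $\|\zeta_k\|\le k(e_k+\nu+2\sigma)$,

$$\sqrt{V_T}\le G_0+\sqrt{\mathcal E_T}+(\nu+2\sigma)T^{3/2},\qquad\omega_T\le\sqrt{\mathcal E_T}+(\nu+2\sigma)T. \tag{10}$$

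If $N_T\ne\sqrt{V_T}$, then $N_T=N_t=\|m_t\|/\sqrt t$ for some $t\le T$. In this case $\hat S_t\ge\sqrt t\,N_t/5$. Dividing (8) by $Dt$ and using (6), we find

$$N_t\lesssim N_t\Big(\frac{\kappa^2}{t}+\frac1{\sqrt t}\Big)+\sigma(\kappa+\sqrt t).$$

Hence either $N_t\lesssim\sigma\sqrt t$ or $t\lesssim\kappa^2$.

In the second case, $\|x_k-x^*\|\le R+2D\sqrt t\lesssim\kappa D$ for all $k\le t$, so $\|g_k\|\lesssim\kappa LD+\nu+\sigma$. Then

$$N_t=\|m_t\|/\sqrt t\le3t^{3/2}\max_{k\le t}\|g_k\|\lesssim\kappa^4LD+(\nu+\sigma)T^{3/2}.$$

In every case, therefore,

$$N_T\lesssim G_0+\sqrt{\mathcal E_T}+\kappa^4LD+(\nu+\sigma)T^{3/2}. \tag{11}$$

*Step 3: conclusion.* Substitute (10) and (11) into (8), and use $\mu_T\le9D\sqrt T$ in the terms containing $\nu+\sigma$:

$$A_T\Delta_T+\frac{\mathcal E_T}{L}\lesssim\kappa^2G_0D+\kappa^6LD^2+\kappa^2(\nu+\sigma)DT^{3/2}+(\kappa^2D+\mu_T)\sqrt{\mathcal E_T}.$$

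Young's inequality absorbs the last term at the cost of $L(\kappa^4D^2+\mu_T^2)$. Apply (9) and divide by $A_T$. ∎

**Remark 2.** A gradient that is $p$-Hölder with constant $L_p$ satisfies (1) with $L=L_ph^{p-1}$ and $\nu=L_ph^p$, for every $h>0$. For $\sigma=0$, the choice $h=DT^{-3/2}$ in Theorem 4.2 gives $\tilde O(T^{-(1+3p)/2})$. This is the optimal universal rate of Nesterov (2015).

**Remark 3.** Suppose that a bound $D\ge R$ is known, as AcceleGrad and UniXGrad assume. We may then let $z_{t+1}$ be the projection of $x_1-Dm_t/\sqrt{V_t}$ onto the ball of radius $D$ around $x_1$. Theorem 4.1 is unchanged, and Theorem 4.2 improves to

$$f(x_T)-f(x^*)\lesssim\frac{(1+\sigma/G_0)^2LD^2+G_0D}{T^2}+\frac{(\nu+\sigma)D}{\sqrt T}.$$

This is the optimal rate, up to logarithms, whenever $\sigma\le G_0\le LD+\sigma T^{3/2}$. The proof is in Appendix A.3.

## 5 Limits of the AGD template

We now show that the existing accelerated schemes do not satisfy Theorem 4.1. Gradients are exact throughout this section. Starting from $y_1=z_1$, consider

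$$x_t=(1-a_t^{-1})y_t+a_t^{-1}z_t,\qquad z_{t+1}=z_t-a_ts_tg_t,\qquad y_{t+1}=x_t-s_tg_t, \tag{12}$$

with $s_t=D(G_0^2+\sum_ka_k^2\|g_k\|^2)^{-1/2}$. The sum runs either over $k\le t$ or over $k<t$. We assume $a_1=1$, $a_t>1$ for $t\ge2$, and $a_{t+1}-a_t=\frac12+O(1/t)$.

The choice $a_t=(t+1)/2$ gives the AcceleGrad instance left open by Kavis et al. (2022). The choice $a_{t+1}=(1+\sqrt{1+4a_t^2})/2$, with the sum over $k<t$, gives the accelerated method of Wang and Yurtsever (2026) on unconstrained smooth problems.

**Theorem 5.1.** For every method (12) and all $D,G_0>0$, there is a bounded function $f:\mathbb R^3\to\mathbb R$ with Lipschitz gradient such that

$$\|\nabla f(x_t)\|\ge\frac1{\log^2(t+1)}\qquad\text{for all }t\ge1 .$$

In the construction the iterates follow a helix. The gradient mostly turns the momentum and does almost no work along the path.

**A discussion on acceleration and speed.** The second obstruction is already visible on the line. Consider any deterministic method that sees only gradients and starts at $0$. Let $p_t(\varepsilon)$ be its $t$-th query on the function $-\varepsilon x$. We call the method *non-retreating* if

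$$p_t(\varepsilon)\ge\tfrac13\max_{k\le t}|p_k(\varepsilon)|\qquad\text{for all }t\text{ and all }\varepsilon>0.$$

This includes every method that only moves downhill on linear functions. It also includes Algorithm 1 (Appendix A.4).

**Theorem 5.2.**

(a) Suppose that $p_t(\varepsilon)/t\to\infty$ for some $\varepsilon>0$. Then for every $L$ there is an $L$-smooth $f:\mathbb R\to\mathbb R$, bounded below, such that $f'(x_t)=-\varepsilon$ for all $t$.

(b) Suppose that the method is non-retreating and that, for some $K\ge1$,

$$\min_{t\le T}|f'(x_t)|\le K\,\frac{\Delta_1/D+LD+G_0}{\sqrt T}$$

for all $T$, all $L$ and all $L$-smooth $f$ bounded below. Then for every $n$ and every $L\ge G_0/D$, there is an $L$-smooth convex $f$ with $R=54KD\sqrt n$ and

$$f(x_n)-f(x^*)\ge\frac{1}{8(54K)^4}\cdot\frac{(R/D)^6LD^2}{n^2}.$$

Part (a) applies to Nesterov's method, to the aggressive policy of Ghadimi and Lan (2016) without their boundedness condition, and to UniXGrad without projection. For each of them, $p_t$ grows like $t^2$.

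Part (b) shows that no non-retreating method with the guarantee of Theorem 4.1 can replace $\kappa^6$ in Theorem 4.2 by a smaller power. Its proof uses the hypothesis only once, with $T\le10K^2n$ and parameters polynomial in $n$ and $K$, so it also allows a polylogarithmic $K$. The classical dependence on the distance is quadratic. Within this class, the four additional powers are the cost of also covering nonconvex objectives.

## 6 Conclusions

One adaptive method can be accelerated on convex problems and retain AdaGrad's rate on nonconvex ones, with high probability and along a single sequence of iterates. The existing accelerated schemes studied in Section 5 cannot. Two changes make it possible: a speed limit of order $D/\sqrt t$, and a learned weight between the two kinds of step.

Several points remain open. Our bounds are polylogarithmic in $T/\delta$, and we have not optimized these factors or the constant in $\Lambda_t$. We do not know whether the last term of Theorem 4.2, or the factor $\kappa^2$ on its noise term, is necessary. Heavy-tailed noise and coordinate-wise step-sizes are not covered.

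## A Appendix

### A.1 Proof of technical lemmas in Section 4.1

**Proof of Lemma 4.1.** The bound on $z_{t+1}$ follows from $N_t\ge\|m_t\|/\sqrt t$. The bound on $\eta_tg_t$ follows from $\sqrt t\,\|g_t\|\le J_t+\sqrt t\,\|g_{t-1}\|$.

We prove the rest by induction, together with the bound $\|x_{t+1}\|\le D\sum_{k\le t}k^{-1/2}$. If $W_t>0$, then $\theta_{t+1}\in(0,1]$, so $x_{t+1}$ is a convex combination of $x_t$, $z_{t+1}$ and $x_t-\eta_tg_t$. Each of these has norm at most $D\sum_{k\le t}k^{-1/2}\le2D\sqrt t$.

For $t\ge2$ we then have

$$\|u_t-x_{t-1}\|\le3\alpha_tD\sqrt t\le6D/\sqrt t,\qquad\|\eta_{t-1}g_{t-1}\|\le2D/\sqrt t.$$

These give the bounds on $x_t-x_{t-1}$ and $d_t$. Finally,

$$A_t\theta_t|\langle\hat g_t,d_t\rangle|\le\frac{16W_{t-1}}{\Lambda_t\sqrt t}\le W_{t-1},$$

so $W_t\ge G_0D/t^2$. ∎

**Proof of Lemma 4.2.** (a) The process $Z_t=\sum_{k\le t}X_k/b_k$, with $0/0=0$, is a martingale whose increments are at most $1/(\Lambda_k\sqrt k)$. Comparison with an integral gives

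$$\sum_{k\ge1}\frac1{k\Lambda_k^2}\le\frac1{200^2\log(1/\delta)}.$$

By the maximal Azuma inequality, $\sup_t|Z_t|\le1/128$ except with probability $2\delta^{200^2/(2\cdot128^2)}\le2\delta$. Summation by parts gives $|\sum_{k\le t}X_k|\le2b_t\sup_k|Z_k|$.

(b) Since $e^{-y}\le1-y/2$ on $[0,1]$, the process $\exp\sum_{k\le t}(\frac12\mathbb E_kY_k-Y_k)$ is a supermartingale. Apply Ville's inequality.

(c) Clipping $Y_k$ to $[-b_k,b_k]$ only decreases $|X_k-Y_k|$, so we may assume $|Y_k|\le b_k$. If $0<\lambda b_k\le1/4$, the inequality $e^{a-a^2}\le1+a$ for $|a|\le1/2$ gives

$$\mathbb E_k\exp\big(\lambda X_k-\lambda^2(X_k-Y_k)^2\big)\le e^{\lambda Y_k}(1-\lambda Y_k)\le1 .$$

Take $\lambda_j=2^{-j}/(4b_1)$ for $j\ge0$, and stop the corresponding supermartingale before $\lambda_jb_k$ exceeds $1/4$. By Ville's inequality and a union bound, with probability at least $1-\delta$,

$$\sum_{k\le t}X_k\le\lambda_j\sum_{k\le t}(X_k-Y_k)^2+\frac1{\lambda_j}\log\frac{(j+1)(j+2)}\delta$$

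whenever $\lambda_jb_t\le1/4$. Put $U=4b_t+(\sum_{k\le t}(X_k-Y_k)^2)^{1/2}$ and choose $j$ with $1/\lambda_j\in[U,2U)$. Since $U\le6b_t\sqrt t$, we have $2^j\le3\sqrt t\,b_t/b_1$, and the claim follows. ∎

**Proof of Lemma 4.3.** The convex function $h=f-\langle\nabla f(y),\cdot\rangle$ is minimized at $y$. Let $a=\|\nabla f(x)-\nabla f(y)\|$. Move from $x$ by a distance $s\ge0$ in the direction of $\nabla f(y)-\nabla f(x)$. Integrating (1) gives $h(y)\le h(x)-s(a-\nu)+Ls^2/2$. Take $s=(a-\nu)_+/L$. ∎

### A.2 Proofs in Section 4.3

**Proof of Proposition 4.1.** For $t\ge2$, define

$$B_t=\Lambda_tDM_{t-1},\qquad y_t=\frac{W_{t-1}}{A_tB_t},\qquad c_t=\frac{\langle\hat g_t,d_t\rangle}{B_t},\qquad q_t=\frac{A_{t+1}B_{t+1}}{A_tB_t}\ge1 .$$

Then $\theta_t=\min\{1,y_t\}$, $|c_t|\le16/(\Lambda_t\sqrt t)\le1/2$, and $y_{t+1}\ge(y_t-\theta_tc_t)/q_t$.

Let $\Psi(y)=y-1-\log y$ for $0<y\le1$, and $\Psi(y)=0$ for $y\ge1$. This function is nonnegative, nonincreasing and continuously differentiable. It satisfies

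$$\Psi'(y_t)=-\frac{1-\theta_t}{\theta_t},\qquad|\Psi'(y)|\le\frac1y,\qquad\Psi''(y)\le\frac1{y^2}\quad(y\ne1).$$

The segment between $y_t$ and $y_t-\theta_tc_t$ lies in $[\theta_t/2,\infty)$. Taylor's theorem therefore gives

$$\Psi(y_{t+1})\le\Psi(y_t-\theta_tc_t)+\log q_t\le\Psi(y_t)+(1-\theta_t)c_t+2c_t^2+\log q_t .$$

Multiply by the nondecreasing sequence $B_t$ and sum by parts:

$$-\sum_{t=2}^n(1-\theta_t)\langle\hat g_t,d_t\rangle\le B_n\Big(\max_{2\le t\le n}\Psi(y_t)+2\sum_{t=2}^nc_t^2+\sum_{t=2}^n\log q_t\Big).$$

Lemma 4.1 gives $y_t\ge G_0/(t^2A_t\Lambda_tM_{t-1})$, so $\Psi(y_t)\lesssim1$. The two sums in parentheses are also $\lesssim1$, the second because it telescopes. The right side is thus $\lesssim DM_n$.

Since $\|g_t-\hat g_t\|\le M_t-M_{t-1}$, replacing $\hat g_t$ by $g_t$ costs at most $8DM_n$. Replacing $g_t$ by $\bar g_t$ costs $\lesssim\sigma D$, by Lemma 4.2(a) with $b_t=8\sigma D\Lambda_t$. Finally, $M_n\le G_0+\sigma+\Gamma_n$. ∎

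**Proof of Proposition 4.2.** Write $\eta_t=(1-Y_t)\tilde\eta_t$. Then $Y_t\in[0,1]$ and

$$Y_t\le1-J_{t-1}/J_t\le\log(J_t/J_{t-1}).$$

By Lemma 4.2(b), the quantities $\pi_t=\mathbb E_tY_t$ satisfy $\sum_{t\le T}\pi_t\lesssim1$.

Define $w_t=\mathbb E_t[(1-Y_t)g_t]$. Then $\|\bar g_t-w_t\|=\|\mathbb E_t[Y_tg_t]\|\le\pi_t(\Gamma_t+\sigma)$, which proves the first claim.

Moreover, $\tilde\eta_tw_t=\mathbb E_t[\eta_tg_t]$ has norm at most $D$. Hence

$$\mathbb E_t\big[\eta_t\langle\bar g_t,g_t\rangle\big]=\tilde\eta_t\langle\bar g_t,w_t\rangle\ge\tilde\eta_t\|w_t\|^2-D\pi_t(\Gamma_t+\sigma).$$

Since $|\eta_t\langle\bar g_t,g_t\rangle|\le D\Gamma_t/\sqrt t$, Lemma 4.2(a) with $b_t=2D\Gamma_t\Lambda_t$ proves the second claim. ∎

### A.3 Proofs in Section 4.4

**Proof of Proposition 4.3.** Fix $k$, and write $s=D/N_{k-1}$, $s'=D/N_k$ and $m=m_{k-1}$, with $m_0=0$. Then $z_k=-sm$ and $S_k=m+\zeta_k$. Put $\tau_k=1-s'/s$. Using $\langle S_{k-1},m\rangle-\frac12\|S_{k-1}\|^2\le\frac12\|m\|^2$, we obtain

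$$
\begin{aligned}
k\langle g_k,z_k\rangle+\frac{s'}2\|S_k\|^2-\frac s2\|S_{k-1}\|^2
&\le-s\langle m+\zeta_k,m\rangle+\frac s2\|m\|^2+\frac{s'}2\|m+\zeta_k\|^2\\
&=-(s-s')\Big(\frac12\|m\|^2+\langle m,\zeta_k\rangle\Big)+\frac{s'}2\|\zeta_k\|^2\\
&\le\tau_k\|z_k\|\|\zeta_k\|+\frac{D\|\zeta_k\|^2}{2\sqrt{V_k}} .
\end{aligned}
$$

We have $\sum_{k\le t}\tau_k\le\log(N_t/G_0)\lesssim1$ and $\sum_{k\le t}\|\zeta_k\|^2/\sqrt{V_k}\le2\sqrt{V_t}$. Summation gives

$$\sum_{k\le t}k\langle g_k,z_k-x^*\rangle+\frac{D\|S_t\|^2}{2N_t}\lesssim R\hat S_t+DN_t+\rho_t\omega_t .$$

It remains to control the noise, so assume $\sigma>0$. Apply Lemma 4.2(c) with

$$X_k=-k\langle\xi_k,z_k-x^*\rangle,\qquad Y_k=k\langle\bar g_k-g_{k-1},z_k-x^*\rangle,\qquad b_k=\sigma k(\kappa D+\rho_k).$$

Here $b_t/b_1\le2t^{3/2}$ and $X_k-Y_k=-\langle\zeta_k,z_k-x^*\rangle$. For $k\le t$, by (6),

$$\|z_k\|=\tau_k\|z_k\|+\frac{D\|m_{k-1}\|}{N_k}\le\tau_k\rho_t+\frac{5D\hat S_t}{\sqrt{V_k}} .$$

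Since $\sum_{k\le t}\|\zeta_k\|^2/V_k\le\log(V_t/G_0^2)\lesssim1$, we conclude that

$$\sum_{k\le t}X_k\lesssim\sigma t(\kappa D+\rho_t)+RN_t+\rho_t\omega_t+D\hat S_t .$$

Adding the two estimates proves the proposition. ∎

**Proof of Proposition 4.4.** Decompose

$$\bar g_k=\hat g_k+(\mathbb E_k\hat g_k-\hat g_k)+\mathbb E_k[g_k-\hat g_k].$$

For the first part, the definition of the wealth gives $\sum_{k\le t}\langle\hat g_k,v_k\rangle\le2G_0D-W_t$.

For the second part, (7) gives

$$|\langle\mathbb E_k\hat g_k-\hat g_k,v_k\rangle|\le\frac{32W_{k-1}}{\Lambda_k\sqrt k}.$$

By Lemma 4.2(a) with $b_k=32\max_{i<k}W_i$, the sum of these terms is at most $\frac12\max_{k\le t}W_k$.

For the third part, let $I_k=\mathbf 1\{\|g_k\|>2M_{k-1}\}$. Each such event doubles $M_k$, so Lemma 4.2(b) gives $\sum_{k\le T}\mathbb E_kI_k\lesssim1$. Since $\|g_{k-1}\|\le M_{k-1}$,

$$\|g_k-\hat g_k\|\le I_k\|g_k-g_{k-1}\|\le I_k\big(\|\bar g_k-g_{k-1}\|+\sigma\big).$$

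The factor in parentheses is predictable and is at most $\|\zeta_k\|/k+2\sigma$. Therefore

$$\sum_{k\le t}\langle\mathbb E_k[g_k-\hat g_k],v_k\rangle\le r_t(\omega_t+2\sigma t)\sum_{k\le t}\mathbb E_kI_k\lesssim r_t(\omega_t+\sigma t).\qquad∎$$

**Proof of Remark 3.** Lemma 4.1 and Propositions 4.1, 4.2 and 4.4 use only the bound $\|z_{t+1}\|\le D\sqrt t$ on this sequence, so they remain valid. Define

$$\Phi_t(S)=\max_{\|z\|\le D}\Big\{-\langle S,z\rangle-\frac{\sqrt{V_t}}{2D}\|z\|^2\Big\}.$$

This function is convex, $D$-Lipschitz, $(D/\sqrt{V_t})$-smooth and nonincreasing in $t$. Also $z_k=-\nabla\Phi_{k-1}(m_{k-1})$.

By convexity, $k\langle g_k,z_k\rangle+\Phi_k(S_k)-\Phi_{k-1}(S_{k-1})$ is at most the Bregman divergence of $\Phi_{k-1}$ from $m_{k-1}$ to $m_{k-1}+\zeta_k$. That divergence is at most

$$\min\Big\{\frac{D\|\zeta_k\|^2}{2\sqrt{V_{k-1}}},\;2D\|\zeta_k\|\Big\}\le\frac{3D\|\zeta_k\|^2}{\sqrt{V_k}} .$$

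Hence $\sum_{k\le t}k\langle g_k,z_k-x^*\rangle\le7D\sqrt{V_t}$. Lemma 4.2(c) bounds the noise term by $\lesssim D(\sqrt{V_t}+\sigma t)$. In place of (8), we obtain

$$A_t\Delta_t+\mathcal E_t/L+W_t\lesssim D\sqrt{V_t}+D\sigma t+r_t(\omega_t+\sigma t).$$

The first estimate of Step 1 now gives $r_T\lesssim D(1+\sigma/G_0)$. Conclude with (10), the bound $r_T\le8D\sqrt T$, and Young's inequality, as in Step 3. ∎

### A.4 Proofs in Section 5

**Proof of Theorem 5.1.** We use Whitney's extension theorem in the following form (Stein, 1970, Chapter VI, Theorem 4). Let $\{x_t\}\subset\mathbb R^3$ be a closed set of distinct points, and let $\varphi_t\in\mathbb R$ and $g_t\in\mathbb R^3$ be bounded. Suppose that for all $j,t$,

$$\|g_j-g_t\|\le C\|x_j-x_t\|,\qquad|\varphi_j-\varphi_t-\langle g_t,x_j-x_t\rangle|\le C\|x_j-x_t\|^2. \tag{13}$$

Then some bounded $f$ with Lipschitz gradient satisfies $f(x_t)=\varphi_t$ and $\nabla f(x_t)=g_t$ for all $t$. We construct such data by feeding prescribed gradients to the method. Constants may depend on the method, $D$ and $G_0$.

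*The gradients.* Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$, and let $\psi_t$ be the last coordinate of $x_t$. Set

$$\varepsilon_t=\log^{-2}(t+1),\qquad n_t=(e^{i\psi_t},-t^{-1/4}),\qquad g_t=\varepsilon_tn_t .$$

The norms $\|g_t\|\ge\varepsilon_t$ are explicit. They show that $\gamma_t=s_t\varepsilon_t$ satisfies $\gamma_t\asymp t^{-3/2}$ and $\gamma_{t+1}/\gamma_t=1+O(1/t)$.

With $b_t=x_t-y_t$ and $\beta_t=(a_t-1)/a_{t+1}$, the method (12) becomes

$$b_{t+1}=\beta_t(b_t-\gamma_tn_t),\qquad x_{t+1}-x_t=b_{t+1}-\gamma_tn_t,\qquad b_1=b_2=0. \tag{14}$$

Here $\beta_t=1-3/t+O(t^{-2}\log t)$, so $\Pi_t=\prod_{j=2}^t\beta_j^{-1}\asymp t^3$. Unrolling (14) gives

$$b_{t+1}=-\frac1{\Pi_t}\sum_{k=2}^t\Pi_{k-1}\gamma_kn_k .$$

*The vertical motion.* For $t\ge2$, the last coordinate of $b_{t+1}$ is positive and of order $t^{-3/4}$. By (14), it changes by $O(t^{-7/4})$ per step. Hence $h_t=\psi_{t+1}-\psi_t$ satisfies

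$$h_t\asymp t^{-3/4},\qquad h_{t+1}-h_t=O(t^{-7/4}).$$

In particular, $\psi_t$ increases strictly to infinity, so the points $x_t$ are distinct and form a closed set.

*The horizontal motion.* For all large $k$,

$$\Pi_{k-1}\gamma_ke^{i\psi_k}=c_k(e^{i\psi_{k+1}}-e^{i\psi_k}),\qquad c_k=\frac{\Pi_{k-1}\gamma_k}{e^{ih_k}-1}.$$

The estimates above give $c_k=O(k^{9/4})$ and $c_{k+1}-c_k=O(k^{5/4})$. Summation by parts bounds the sum up to $t$ by $O(t^{9/4})$. Thus $\|b_t\|=O(t^{-3/4})$, and

$$\|x_{t+1}-x_t\|=O(h_t),\qquad\|g_{t+1}-g_t\|=O(h_t). \tag{15}$$

*The function values.* Set $\varphi_1=0$ and $\varphi_{t+1}=\varphi_t+\langle g_t,x_{t+1}-x_t\rangle$. Summing (15) between $j$ and $t$ bounds the left sides of (13) by $C|\psi_j-\psi_t|$ and $C|\psi_j-\psi_t|^2$. Since $|\psi_j-\psi_t|\le\|x_j-x_t\|$, condition (13) holds.

It remains to bound $\varphi_t$. The energy $K_t=\|b_t\|^2/(2\gamma_t)$ is bounded. Squaring the first identity in (14) gives, for $t\ge2$,

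$$\langle n_t,b_t\rangle=K_t-\frac{\gamma_{t+1}}{\gamma_t\beta_t^2}K_{t+1}+\frac{\gamma_t}2\|n_t\|^2=K_t-K_{t+1}+O(1/t).$$

Also $\langle n_t,x_{t+1}-x_t\rangle=\beta_t\langle n_t,b_t\rangle+O(\gamma_t)$. Therefore

$$\varphi_{t+1}-\varphi_t=\varepsilon_t(K_t-K_{t+1})+O(\varepsilon_t/t).$$

Since $\varepsilon_t$ decreases and $\sum_t\varepsilon_t/t<\infty$, the sequence $\varphi_t$ is bounded. Let $f$ be the resulting extension. By induction, the method run on $f$ produces exactly the points $x_t$. ∎

**Proof of Theorem 5.2.** We hide climbs between the queries, a familiar device in one-dimensional lower bounds (see Chewi et al., 2023). Given a set $\mathcal Q$ of queries, define $f$ by $f(0)=0$ and

$$f'(x)=-\varepsilon+L\,\mathrm{dist}\big(x,\mathcal Q\cup(-\infty,0]\big).$$

This function is $L$-smooth, is nonnegative on $(-\infty,0]$, and has derivative $-\varepsilon$ on $\mathcal Q$.

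Suppose that $\mathcal Q$ cuts $[a,b]\subset[0,\infty)$ into at most $j$ pieces. On a piece of length $h$, the distance integrates to at least $h^2/4$. Hence

$$f(b)-f(a)\ge-\varepsilon(b-a)+\frac{L(b-a)^2}{4j}\ge-\frac{j\varepsilon^2}{L}. \tag{16}$$

(a) Take $\mathcal Q=\{p_t(\varepsilon):t\ge1\}$. The interval $[0,x]$ contains $o(x)$ queries, so (16) shows that $f(x)\to\infty$ as $x\to\infty$. Thus $f$ is bounded below. The method observes $-\varepsilon$ at every query, exactly as it does on the linear function.

(b) We first prove the speed limit

$$P:=\max_{k\le n}|p_k(\varepsilon)|\le27KD\sqrt n\qquad\text{for all }\varepsilon\ge G_0/\sqrt n. \tag{17}$$

Suppose that it fails. Build $f$ as above with smoothness constant $L'=\varepsilon\sqrt n/D$ and $\mathcal Q=\{p_1,\dots,p_T\}$, where $T=\lfloor9K^2n\rfloor+1$.

The method is non-retreating, so $p_t\ge P/3$ for all $t\ge n$. Hence $\mathcal Q$ cuts $[0,P/3]$ into at most $n$ pieces. By (16), $f\ge-n\varepsilon^2/L'$ on this interval, and

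$$f(P/3)\ge-\frac{\varepsilon P}3+\frac{L'P^2}{36n}\ge\frac{L'P^2}{72n}\ge\frac{T\varepsilon^2}{L'} .$$

The last two inequalities use $P\ge24D\sqrt n$ and $P^2/(72D^2)\ge10K^2n\ge T$. Applying (16) again shows that $f\ge0$ beyond $P/3$.

Thus $\Delta_1\le n\varepsilon^2/L'=\varepsilon D\sqrt n$. The assumed guarantee now gives $\varepsilon\le3K\varepsilon\sqrt{n/T}<\varepsilon$, a contradiction. This proves (17).

Now let $R=54KD\sqrt n$ and $\varepsilon=LR/2$, so that $\varepsilon\ge G_0/\sqrt n$. Define a convex $L$-smooth function by $f'(x)=\max\{-\varepsilon,L(x-R)\}$. Its minimizer is $R$, and $f'=-\varepsilon$ on $(-\infty,R/2]$. By (17), the first $n$ queries stay in this half-line. Hence $f(x_n)-f(R)\ge LR^2/8$, which equals the stated bound. ∎

**Algorithm 1 is non-retreating.** On the function $-\varepsilon x$ we have $V_t=V:=G_0^2+\varepsilon^2$ and $J_t\ge\sqrt{V/2}$. The sequence

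$$z_{t+1}=D\min\Big\{\frac{\varepsilon(t+1)(t+2)}{2\sqrt V},\sqrt t\Big\}$$

is positive and nondecreasing, and

$$\sum_{k\le t}\eta_k\varepsilon\le D\min\Big\{\frac{\sqrt2\,\varepsilon t}{\sqrt V},2\sqrt t\Big\}\le2z_{t+1}.$$

The update satisfies

$$\min\{x_t,z_{t+1}\}\le x_{t+1}\le\max\{x_t,z_{t+1}\}+\eta_t\varepsilon .$$

The upper bound gives $x_k\le3z_k$ for all $k$. The lower bound then gives $x_t\ge\min\{x_k,z_{k+1}\}\ge x_k/3\ge0$ for all $k\le t$. ∎
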